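# Regularization without a statistical model: learning reduces to Gaussian denoising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an isotropic subgaussian vector in $\mathbb R^d$ with known law, let $Y\in L_q$, $q>2$, be arbitrary, and let $t^*$ be the best linear predictor of $Y$. From $N$ copies of $(X,Y)$ we construct a vector whose law is within total variation $\varepsilon$ of $\mathcal N(t^*,\tau^2I_d)$, where $\tau\sim\|Y\|_{L_q}/(\varepsilon\sqrt N)$. Nothing is assumed on $d$, on $t^*$, or on how $Y$ depends on $X$. Every upper bound in the Gaussian sequence model, for any parameter set and any loss, therefore has a model-free counterpart.

By iterating, we show that any denoiser may serve as a regularizer, with a complexity-dependent error rate given by one fixed point. In well-specified problems the reduction extends to heavy-tailed and log-concave designs, and we characterize the designs for which it is possible. For Gaussian designs we obtain the fixed point with its sharp constant, which gives the sample size predicted by Donoho, Johnstone and Montanari with no regularity assumption on the denoiser.

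## 1 Introduction

Let $X$ be a centred, isotropic random vector in $\mathbb R^d$ and let $Y\in L_2$. (Centring is harmless: multiply $(X,Y)$ by a random sign.) Put
$$t^*=\mathbb E\,YX,\qquad \xi=Y-\langle X,t^*\rangle .$$
Then $t^*$ minimizes $\mathbb E(Y-\langle X,t\rangle)^2$, and the excess risk of $t$ is the squared Euclidean distance $|t-t^*|^2$. The goal is to estimate $t^*$ from independent copies $(X_i,Y_i)_{i=1}^N$, where $d$ may be far larger than $N$.

Lecué and Mendelson [17] studied least squares penalized by a norm $\Psi$ with unit ball $K$. For subgaussian $X$ and $\xi\in L_q$, $q>2$, they obtained
$$|\hat t-t^*|^2\lesssim\max\{\|\xi\|_{L_q}\Lambda,\ \Lambda^2\},\qquad \Lambda=\frac{\Psi(t^*)\,\ell^*(K)}{\sqrt N},\tag{1.1}$$
where $\ell^*$ is the Gaussian mean width. In many examples this nearly matches the minimax rate of the Gaussian linear model, and they concluded that the model is unnecessary. We prove that conclusion for all procedures at once.

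### 1.1 Regularization vs. denoising

In the Gaussian sequence model one observes $t^*+\tau G$, where $G$ is a standard Gaussian vector. A *denoiser* is a measurable map $(\tau,z)\mapsto D_\tau(z)\in\mathbb R^d$, with $D_0(z)=z$. The proximal map of a norm is one example. Others are non-convex thresholding rules, Bayes estimators and trained neural networks. Their guarantees often use the exact law of the noise, and need not survive a change to subgaussian noise.

**Question 1.1.** Can every denoiser be used in the learning problem, with the guarantee it has at noise level $\tau\sim N^{-1/2}$? If so, which property of the design makes this possible?

### 1.2 Attaining Gaussian rates

Three kinds of partial answers are known.

*Rates for particular procedures.* Besides (1.1), Mendelson [19] attains local entropy rates in $L_2$ on convex subgaussian classes. Plan, Vershynin and Yudovina [25] project the linear estimator $N^{-1}\sum Y_iX_i$ onto a model set. Neykov [23] gives efficient procedures for structured norm balls, with logarithmic losses. Each analysis concerns a specific procedure and loss.

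*Comparison of experiments.* The asymptotic equivalence theorems of Brown and Low [8] and Reiss [26] cover all procedures and bounded losses. They require a model and smoothness, and fail when smoothness is too low [9]. The reductions of [7, 18] are also between specified models.

*Message passing.* Donoho, Johnstone and Montanari [12] predicted that a denoiser with risk $k\tau^2$ permits recovery from slightly more than $k$ Gaussian measurements; see also [20]. This is known for convex penalties [2, 24] and, asymptotically with $N\sim d$, for Lipschitz denoisers [5].

To the best of our knowledge, no dimension-free reduction was known for arbitrary $Y$, even when $X$ is Gaussian.

### 1.3 Gaussian instruments

**Definition 1.2.** A *Gaussian instrument* of strength $\alpha$ for $X$ is a standard Gaussian vector $Z$, coupled with $X$ so that $\mathbb E\,ZX^\top=\alpha I_d$. Let $\alpha(X)\in[0,1]$ be the supremum of the possible strengths.

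We always draw $Z$ from its conditional law given $X$, independently of $Y$. This uses the law of $X$ and no information about $Y$.

**Assumption 1.1.** $Z$ is an instrument of strength $\alpha>0$, and $\mathbb E\,\xi Z=0$.

The second condition holds if $\mathbb E[\xi|X]=0$. It holds for *every* $Y\in L_2$ if $\mathbb E[Z|X]=\alpha X$.

**Proposition 1.3.**

(a) If $\Pr(|\langle X,u\rangle|\ge L_0v)\le2e^{-v^2/2}$ for all $|u|=1$ and $v\geq1$, there is an instrument with $\mathbb E[Z|X]=\alpha X$ and $\alpha=c/L_0$.

(b) If $X$ has independent symmetric coordinates $x_j$, there is an instrument of strength $\sqrt{2/\pi}\,\min_j\mathbb E|x_j|$.

(c) If $X$ satisfies a Poincaré inequality with constant $C_P$, there is an instrument of strength $(\log 2)/\sqrt{C_P}$.

By [15], part (c) gives $\alpha(X)\ge c/\sqrt{\log(2d)}$ for every isotropic log-concave $X$.

Having an instrument is a multivariate form of the small-ball condition. For $|u|=1$ and $p=\Pr(|\langle X,u\rangle|>\alpha/2)$, Hölder's inequality gives $\alpha=\mathbb E\langle Z,u\rangle\langle X,u\rangle\le\alpha/2+(3p)^{1/4}$. Hence $p\ge\alpha^4/48$.

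### 1.4 The main results

**Theorem 1.4.** Let Assumption 1.1 hold and let $\|Y\|_{L_q}\le\sigma$, where $q>2$ and $\sigma>0$. For $\varepsilon\in(0,1)$ set
$$\tau=\frac{C(q)\,\sigma}{\varepsilon\,\alpha\sqrt N}.$$
There is a randomized procedure, using only $(Z_i,Y_i)_{i=1}^N$, $\alpha$ and $\tau$, whose output $W$ satisfies
$$d_{TV}\big(\mathrm{law}(W),\ \mathcal N(t^*,\tau^2I_d)\big)\le\varepsilon .$$

Given the instruments, the procedure takes $O(Nd)$ operations. Any statement about $t^*+\tau G$ that holds with probability $1-\delta$ holds for $W$ with probability $1-\delta-\varepsilon$. By Proposition 1.3(a), this applies to every subgaussian design and every $Y\in L_q$.

The noise level above involves $Y$, and one would like it to involve only $\xi$. Say that a denoiser has *accuracy $R$ at $t^*$* if
$$\Pr\big(|D_\tau(t^*+\tau G)-t^*|>R(\tau)\big)\le 1/10\qquad\text{for all }\tau>0 .$$

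**Theorem 1.5.** Let Assumption 1.1 hold. Suppose that $\|\xi\|_{L_q}\le\sigma$ and $\|\langle X,u\rangle\|_{L_q}\le L|u|$ for all $u$, where $q>2$ and $\sigma\ge0$. For $\varepsilon\in(0,1)$ and $N\ge N_0(q,L,\varepsilon)$ there is a procedure with black-box access to a denoiser that returns $\hat t$ and a pair $(\tau,W)$, with the following property.

Suppose that the denoiser has a nondecreasing accuracy $R$ at $t^*$, and that $R(a\tau)\le a^\beta R(\tau)$ for all $a\ge1$ and some $\beta\in(0,1)$. Let $r_*>0$ satisfy
$$R\Big(\frac{\sigma+r_*}{\alpha\sqrt N}\Big)\le r_* ,\tag{1.2}$$
and put $\bar r=r_*\max\{1,|t^*|/r_*\}^{\beta^J}$, where $J=\lfloor cN^{1/3}\rfloor$. Then, with probability at least $1-\varepsilon$,
$$|\hat t-t^*|\le C\bar r,\qquad W=t^*+\tau G,\qquad \tau\le C\,\frac{\sigma+\bar r}{\alpha\sqrt N}.$$
Here $G$ is standard Gaussian and independent of $\tau$, $c=c(q,L,\varepsilon)$ and $C=C(q,L,\varepsilon,\beta)$. The procedure does not use $R$, $\beta$ or $r_*$.

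One has $\bar r\le er_*$ unless $|t^*|/r_*$ exceeds $\exp(\beta^{-J})$. The single inequality (1.2) plays the role of both the multiplier and the quadratic fixed points of [17].

Next, instruments are necessary.

**Theorem 1.6.** There are absolute constants $c,\tau_0>0$ for which the following holds. Let $Y=\langle X,t\rangle+\zeta$, with $\zeta\sim\mathcal N(0,1)$ independent of $X$, and let $0<\tau\le\tau_0$. Suppose that some procedure maps $N$ samples to a vector within total variation $1/100$ of $\mathcal N(t,\tau^2I_d)$, for every $|t|\le1$. Then
$$\alpha(X)\ge\frac{c}{N\sqrt{\log(2N)}} .$$

Under $L_q$–$L_2$ equivalence, Theorem 1.4 supplies such a procedure with $N\le C(q,L)/\alpha(X)^2$. For these designs, a dimension-free reduction therefore exists *if and only if* $\alpha(X)$ is bounded below.

Finally, for Gaussian designs (1.2) holds with the sharp constant.

**Theorem 1.7.** Let $X$ be standard Gaussian and $Y=\langle X,t^*\rangle+\sigma\zeta$, with $\zeta\sim\mathcal N(0,1)$ independent of $X$ and $\sigma\ge0$. Let $\eta,\delta\in(0,1)$, $1\le J\le d$, and
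$$N\ge \frac{CJ^4}{\eta^3\delta},\qquad \ell\ge C\Big(\frac{J^4}{\eta^2\delta}+J\log d\Big),$$
where $C$ is an absolute constant. Let $r_0,\dots,r_J>0$ be given numbers with $r_0\ge|t^*|$, and set $\tau_j^2=(1+\eta)(\sigma^2+r_j^2)/N$. Suppose that
$$\Pr\big(|D_{\tau_j}(t^*+\tau_jG)-t^*|>r_{j+1}\big)\le e^{-\ell},\qquad 0\le j<J.$$
Then a polynomial-time procedure that calls the denoiser $J$ times returns $\hat t$ with $|\hat t-t^*|\le r_J$, with probability at least $1-\delta$.

For instance, suppose the denoiser has error at most $\sqrt k\,\tau$ with probability $1-e^{-\ell}$, and that $\kappa=(1+\eta)k/N<1$. Then
$$|\hat t-t^*|^2\le\frac{\kappa\,\sigma^2}{1-\kappa}+\kappa^Jr_0^2 .$$
This is the achievability half of the prediction in [12]. It holds for any measurable denoiser, in finite samples, and without requiring $N\sim d$.

A word on notation. Constants $c,C$ may change from line to line and depend only on the indicated parameters. We write $\gamma$ for the standard Gaussian measure and $\mathrm{KL}$ for relative entropy. Probability spaces are enlarged when a coupling requires it.

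## 2 Proof of Theorems 1.4 and 1.5

Conditioning a Gaussian vector on a coarsely rounded scalar costs a bounded amount of relative entropy, whatever the dimension. The entropy power inequality shows that this cost does not accumulate in a normalized sum. That inequality underlies the entropic central limit theorem [3], and a high-dimensional use in a similar spirit appears in [10].

We use Lieb's form of it [11]: if $V_i$ are independent random vectors with finite second moments and finite differential entropies, and $\sum a_i^2=1$, then $h(\sum a_iV_i)\ge\sum a_i^2h(V_i)$. For centred $V_i$ the second moments add, so
$$\mathrm{KL}\Big(\sum a_iV_i\,\Big\|\,\gamma\Big)\le\sum a_i^2\,\mathrm{KL}(V_i\|\gamma).\tag{2.1}$$
Also, for centred $V$ and fixed $m\in\mathbb R^d$,
$$\mathrm{KL}(V+m\|\gamma)=\mathrm{KL}(V\|\gamma)+|m|^2/2.\tag{2.2}$$

**Lemma 2.1.** Let $Z\sim\gamma$, and let $U\in L_2$ be a discrete random variable on the same space. Put $p(v)=\Pr(U=v)$, $\theta=\mathbb E\,UZ$ and $H=\mathbb E\,U^2\log(1/p(U))$. Given independent copies $(U_i,Z_i)_{i\le n}$, let $V=n^{-2}\sum U_i^2$, and let $s\ge\sqrt V$ be any function of $(U_i)$. Set
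$$S=\frac1n\sum_{i=1}^nU_iZ_i+\sqrt{s^2-V}\;G',$$
with $G'\sim\gamma$ independent. On $\{s>0\}$, let $\mathsf K$ be the relative entropy of the conditional law of $S$ given $(U_i)$ with respect to $\mathcal N(\theta,s^2I_d)$. Then
$$\mathbb E\,s^2\mathsf K\,\mathbf 1_{\{s>0\}}\le H/n .$$

**Proof.** Given $U=v$, the law $\nu_v$ of $Z$ has density at most $1/p(v)$ with respect to $\gamma$. Hence $\mathrm{KL}(\nu_v\|\gamma)\le\log(1/p(v))$. Let $m(v)$ be the mean of $\nu_v$ and let $\bar\nu_v$ be its centred translate. Put $M=n^{-1}\sum U_im(U_i)$. Then
$$\frac{S-\theta}{s}=\sum_{i}\frac{U_i}{ns}\big(Z_i-m(U_i)\big)+\sqrt{1-V/s^2}\;G'+\frac{M-\theta}{s}.$$
Given $(U_i)$, the vectors $Z_i-m(U_i)$ and $G'$ are independent and centred, and the squares of their coefficients sum to one. By (2.1) and (2.2),
$$s^2\mathsf K\le\frac1{n^2}\sum_iU_i^2\,\mathrm{KL}(\bar\nu_{U_i}\|\gamma)+\frac12|M-\theta|^2 .$$
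The vector $M$ is an average of i.i.d. vectors with mean $\theta$, so $\mathbb E|M-\theta|^2\le n^{-1}\mathbb E\,U^2|m(U)|^2$. Take expectations and use (2.2) again. The result is at most $n^{-1}\mathbb E\,U^2\mathrm{KL}(\nu_U\|\gamma)\le H/n$. ∎

For a real random variable $Y$, let $[Y]$ be its *dyadic rounding*. If $2^j\le|Y|<2^{j+1}$, it equals $\mathrm{sign}(Y)2^j$ or $\mathrm{sign}(Y)2^{j+1}$, chosen using independent randomness so that its conditional mean is $Y$. Put $[0]=0$. Then $|[Y]|\le2|Y|$ and $\mathbb E\,[Y]Z=\mathbb E\,YZ$.

**Lemma 2.2.** If $\|Y\|_{L_q}\le b$ with $q>2$, and $U=[Y]$, then $H\le C(q)b^2$.

**Proof.** We have $H=\sum_vv^2p(v)\log(1/p(v))$, summed over $v=\pm2^j$. The terms with $|v|\le b$ contribute at most $Cb^2$. For the others, use $p(v)\le(2b/|v|)^q$ and $p\log(1/p)\le C(q)p^{(q+2)/2q}$. They contribute at most
$$C(q)\sum_{|v|>b}v^2(2b/|v|)^{(q+2)/2}\le C(q)b^2.\qquad∎$$

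**Proof of Theorem 1.4.** Assumption 1.1 gives $\mathbb E\,YZ=\alpha t^*$. Apply Lemma 2.1 with $U=[Y]$, $n=N$ and $s^2=\max\{V,\alpha^2\tau^2\}$, and output $W=S/\alpha$. On $\{V\le\alpha^2\tau^2\}$ we have $s=\alpha\tau$. By the inequalities of Markov, Pinsker and Jensen, the total variation distance is at most
$$\Pr(V>\alpha^2\tau^2)+\Big(\tfrac12\mathbb E\,\mathsf K\mathbf 1_{\{s=\alpha\tau\}}\Big)^{1/2}\le\frac{4\sigma^2}{N\alpha^2\tau^2}+\Big(\frac{C(q)\sigma^2}{N\alpha^2\tau^2}\Big)^{1/2}.$$
This is at most $\varepsilon$ for the stated $\tau$. ∎

For Theorem 1.5, the noise level must adapt to the unknown error of the current estimate.

**Lemma 2.3.** Under the assumptions of Theorem 1.5, there are $A,n_0$ depending only on $q,L,\varepsilon$ with the following property. For any fixed $t$, from $n\ge n_0$ samples one can compute $(\tau,W)$ such that, with probability at least $1-\varepsilon$,
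$$W=t^*+\tau G\qquad\text{and}\qquad\tau\le A\,\frac{\sigma+|t-t^*|}{\alpha\sqrt n},$$
where $G\sim\gamma$ is independent of $\tau$.

**Proof.** Put $r=|t-t^*|$, $b=\sigma+Lr$ and $U=[Y-\langle X,t\rangle]$. Then $\theta=\alpha(t^*-t)$ and $\|U\|_{L_q}\le2b$. Apply Lemma 2.1 with $s^2=A_1^2(V+\sigma^2/n)$, where $A_1\ge1$ is chosen below. Output $W=t+S/\alpha$ and $\tau=s/\alpha$. The case $b=0$ is trivial.

By Markov's inequality, $nV\le12b^2/\varepsilon$ with probability at least $1-\varepsilon/3$. This gives the bound on $\tau$.

We claim that the event $\mathcal B=\{\sigma^2+nV\ge b^2/(8L^2)\}$ has probability at least $1-\varepsilon/3$. Since $L\ge1$, this is clear if $r\le\sigma$. If $r>\sigma$, then $b\le2Lr$, and $\mathbb EU^2\ge\mathbb E\xi^2+r^2\ge r^2$. For a suitable $M=M(q,L)$,
$$\mathbb E\min\{U^2,M^2r^2\}\ge r^2-(4L)^qM^{2-q}r^2\ge3r^2/4 .$$
Chebyshev's inequality gives $\Pr(nV<r^2/2)\le16M^4/n$, which proves the claim.

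On $\mathcal B$ we have $s^2\ge A_1^2b^2/(8L^2n)$. Lemmas 2.1 and 2.2 give $\mathbb E\,\mathsf K\mathbf 1_{\mathcal B}\le C(q)L^2/A_1^2$. Choose $A_1$ so that $\mathbb E\,\mathbf 1_{\mathcal B}\sqrt{\mathsf K/2}\le\varepsilon/3$. Conditionally on $(U_i)$, couple $W$ optimally with $t^*+\tau G$. Then $G$ is independent of $(U_i)$, and hence of $\tau$. ∎

**Proof of Theorem 1.5.** We use fresh samples at each stage, together with the confidence boosting device of Nemirovski and Yudin [22]. For $j\le J$ put
$$\ell_j=\lceil6(j+\log(2/\varepsilon))\rceil,\qquad n_j=\lfloor N/(4j^2\ell_j)\rfloor .$$
Then $\sum_j\ell_jn_j\le N/2$. If the constant $c$ in $J$ is small enough, then $n_j\ge n_0$ and $n_j\ge N/(Cj^3)$ for all $j\le J$.

**Step 1: the procedure.** Start from $t_{J+1}=0$. For $j=J,\dots,1$, apply Lemma 2.3, with $t=t_{j+1}$ and failure probability $1/10$, to $\ell_j$ fresh batches of size $n_j$. Each resulting pair gives a candidate $D_\tau(W)$. For each candidate, consider the smallest ball centred at it that contains more than half of the candidates. Let $t_j$ be the candidate whose ball is smallest. Return $\hat t=t_1$.

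**Step 2: one stage.** Condition on $t_{j+1}$. The candidates are independent, and each lies within
$$\rho_j=R\Big(A\,\frac{\sigma+|t_{j+1}-t^*|}{\alpha\sqrt{n_j}}\Big)$$
of $t^*$ with probability at least $4/5$. By Hoeffding's inequality, more than half of them do so, except with probability $e^{-0.18\ell_j}\le(\varepsilon/2)e^{-j}$. In that case the ball selected around $t_j$ has radius at most $2\rho_j$ and contains one of these candidates. Hence $|t_j-t^*|\le3\rho_j$.

**Step 3: the recursion.** Put $x_j=\max\{1,|t_j-t^*|/r_*\}$. With probability at least $1-\varepsilon/2$ all stages succeed. Then (1.2) and the growth condition on $R$ give $x_j\le3(Cj^{3/2}x_{j+1})^\beta$. Therefore
$$\log x_1\le\sum_{j\ge1}\beta^{j-1}\log(3Cj^{3/2})+\beta^J\log x_{J+1},$$
so $|\hat t-t^*|\le C\bar r$. To obtain $(\tau,W)$, apply Lemma 2.3 to the unused half of the sample, with $t=\hat t$ and failure probability $\varepsilon/2$. ∎

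## 3 Towards the examples: which designs have instruments

### 3.1 Proof of Proposition 1.3

**(a)** Van Handel [14], using a tensorization argument of J. Liu, proved that
$$\mathbb Ef(X)\le\mathbb Ef(CL_0G)\qquad\text{for every convex }f.\tag{3.1}$$
By Strassen's theorem [28], (3.1) yields a coupling with $\mathbb E[CL_0G|X]=X$. Take $Z=G$.

For completeness we recall the proof of (3.1). By monotone convergence, assume that $f(x)=\max_{t\in T}(\langle x,t\rangle+b_t)$ with $T$ finite. Let $t(X)$ be the maximizer and $\pi$ its law. Choose laws $\pi_n\to\pi$ on $T$ with masses in $\mathbb Z/n$, and let $T_n\subset T^n$ consist of the sequences with empirical law $\pi_n$.

The sequence $(t(X_i))_{i\le n}$ can be moved into $T_n$ by changing $o(n)$ entries on average. Hence
$$\mathbb Ef(X)\le\frac1n\mathbb E\max_{T_n}\sum_{i\le n}\big(\langle X_i,t_i\rangle+b_{t_i}\big)+o(1).$$
The sum $\sum b_{t_i}$ is constant on $T_n$, and $(X_1,\dots,X_n)$ is centred and $CL_0$-subgaussian. Talagrand's comparison theorem [29] bounds the expected maximum of such linear forms by $CL_0$ times its Gaussian counterpart. So we may replace $X_i$ by $CL_0G_i$. Enlarging $T_n$ to $T^n$ gives (3.1).

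For (b) and (c) we use one observation. Suppose that $Z\sim\gamma$ and that $A=\mathbb E\,ZX^\top$ has all singular values at least $\alpha$. Then $B=\alpha A^{-1}$ is a contraction, and $BZ+(I-BB^\top)^{1/2}G'$ is an instrument of strength $\alpha$.

**(b)** Take $Z_j=\mathrm{sign}(x_j)|g_j|$, with independent standard Gaussians $g_j$ and a random sign when $x_j=0$. Then $A$ is diagonal, with entries $\sqrt{2/\pi}\,\mathbb E|x_j|$.

**(c)** We use stochastic localization [13]; for the variance estimate compare [16]. Let $y_s=sX+B_s$, with $B$ an independent Brownian motion. Put $a_s=\mathbb E[X|y_s]$ and $A_s=\mathrm{Cov}(X|y_s)$. The innovation $w_s=y_s-\int_0^sa_u\,du$ is a Brownian motion, and $da_s=A_s\,dw_s$. Hence
$$\mathbb E\,w_sX^\top=\int_0^s\mathbb EA_u\,du .$$

Fix $|v|=1$, and put $\phi=\langle a_u,v\rangle$, $\psi(x)=\mathbb E[\phi|X=x]$ and $\kappa=\mathrm{Var}\,\phi$. Gaussian integration by parts gives $|\nabla\psi(x)|^2\le u\,\mathrm{Var}(\phi|X=x)$. The Poincaré inequality then gives $\mathrm{Var}\,\psi\le C_Pu(\kappa-\mathrm{Var}\,\psi)$. Also,
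$$\kappa=\mathbb E\,\psi(X)\langle X,v\rangle\le(\mathrm{Var}\,\psi)^{1/2}.$$
It follows that $\langle\mathbb EA_uv,v\rangle=1-\kappa\ge(1+C_Pu)^{-1}$. Take $s=1/C_P$ and $Z=w_s/\sqrt s$. ∎

When the coordinates of $X$ are independent, centred and bounded by $L_0$, there is an explicit instrument that uses no further knowledge of the law. Draw conditionally independent signs $s_j$ with $\mathbb E[s_j|X]=x_j/L_0$, and put $Z_j=s_j|g_j|$. Then $\mathbb E[Z|X]=\sqrt{2/\pi}\,X/L_0$, so $Y$ may be arbitrary.

### 3.2 Proof of Theorem 1.6

**Step 1: duality.** The set of matrices $\mathbb E\,ZX^\top$, over all couplings with $Z\sim\gamma$, is convex. If $\alpha_0>\alpha(X)$, it does not contain $\alpha_0I$. So there is $B\ne0$ with $\mathbb E\langle Z,BX\rangle\le\alpha_0\,\mathrm{tr}B$ for all couplings. By polar decomposition and rotation invariance of $\gamma$, there is $Q\succeq0$ with $\mathrm{tr}\,Q=1$ and $\mathbb E\langle Z,QX\rangle\le\alpha_0$ for all couplings.

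It follows that, for all couplings,
$$\mathbb E|\langle Z,QX\rangle|\le2\alpha_0,\qquad\mathbb E|\langle Q^{1/2}Z,QX\rangle|\le2\alpha_0.\tag{3.2}$$
For the first bound, note that the law $\nu$ of $Z\,\mathrm{sign}\langle Z,QX\rangle$ satisfies $\nu\le2\gamma$. Use this vector with probability $1/2$, and otherwise an independent sample from $2\gamma-\nu$. The result has law $\gamma$, and the second branch contributes zero because $X$ is centred. The second bound follows from the first by Jensen's inequality, since $Q^{1/2}Z+(I-Q)^{1/2}G'\sim\gamma$.

**Step 2: the output correlates with $t$.** Let $a=1/20$ and $\tau_0=a/240$. Draw $t=aQ^{1/2}G_0$ with $G_0\sim\gamma$, so that $\Pr(|t|>1)\le1/400$. Let $W$ be the output of the procedure. We may construct $G\sim\gamma$, independent of $t$, such that $W=t+\tau G$ except with probability $0.013$.

We have $\mathbb Ee^{-\lambda|Q^{1/2}G_0|^2}\le(1+2\lambda)^{-1/2}$. Taking $\lambda=800$ gives $\Pr(|t|<a/40)\le\sqrt e/40$. Also, $\Pr(\langle G,t\rangle<-3|t|)\le0.002$. Therefore, with $c_1=a^2/3200$,
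$$\Pr(\langle W,t\rangle\ge c_1)\ge0.94 .$$

**Step 3: the correlation must come from the design.** Let $\Gamma$ have rows $X_i$, and let $y=(Y_i)$. Given the data, $t$ is independent of $W$ and is Gaussian with mean
$$m=a^2\sum_ib_iQX_i,\qquad b=(a^2\Gamma Q\Gamma^\top+I)^{-1}y .$$
By symmetry, $\langle W,t-m\rangle\le0$ with probability at least $1/2$. Hence $\Pr(\langle W,m\rangle\ge c_1)\ge0.44$.

Given $\Gamma$, the vector $b$ is centred Gaussian with covariance at most $I$. So $\max_i|b_i|\le C\sqrt{\log(2N)}$ with probability $0.99$. By (3.2) and Markov's inequality, $\sum_i|\langle t+\tau G,QX_i\rangle|\le10N\alpha_0$ with probability $0.9$. These two events, $\{W=t+\tau G\}$ and $\{\langle W,m\rangle\ge c_1\}$ have a common point. Thus $c_1\le CN\alpha_0\sqrt{\log(2N)}$. Let $\alpha_0\downarrow\alpha(X)$. ∎

**Remark 3.1.** Neither the small-ball condition nor $L_4$–$L_2$ equivalence suffices for the reduction. Let $X$ be a vector of four-wise independent signs supported on at most $Cd^2$ points [1]. Then $\mathbb E\langle X,u\rangle^4\le3|u|^4$. However, any instrument satisfies $\alpha d=\mathbb E\langle Z,X\rangle\le C\sqrt{d\log d}$. By Theorem 1.6, the reduction needs at least $c\sqrt d/\log d$ samples.

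## 4 Regularization methods obtained by denoising

Throughout this section the assumptions of Theorem 1.5 hold. Bounds hold with probability $1-\varepsilon$, and constants may depend on $q,L,\varepsilon$.

**Example: an arbitrary norm.** Let $D_\tau(z)$ minimize $\frac12|z-t|^2+\lambda\Psi(t)$, where $\lambda=10\tau\ell^*(K)$. With probability $9/10$, the dual norm of $\tau G$ is at most $\lambda$. On that event the optimality condition gives $|D_\tau(t^*+\tau G)-t^*|^2\le2\lambda\Psi(t^*)$. So we may take $R(\tau)^2=20\tau\ell^*(K)\Psi(t^*)$ and $\beta=1/2$. Theorem 1.5 yields
$$|\hat t-t^*|^2\lesssim\max\{\sigma\Lambda/\alpha,\ \Lambda^2/\alpha^2\}.$$
Here $\bar r\lesssim r_*$, because $|t^*|\lesssim\sqrt N\Lambda$.

This is the rate (1.1), attained by a procedure that needs only the proximal map of $\Psi$. When $\mathbb E[\xi|X]=0$, it holds for every norm and every design with independent symmetric coordinates having $q>2$ moments. In [17], general norms require a subgaussian design, and the LASSO requires about $\log d$ moments.

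**Example: all Schatten classes at once.** Let $t^*=A$ be an $m\times T$ matrix with singular values $s_j$. Let $D_\tau$ keep the singular values that exceed $2\lambda$, where $\lambda=10\tau(\sqrt m+\sqrt T)$. With probability $9/10$, $\|\tau G\|_{op}\le\lambda$.

On that event, let $k=\#\{j:s_j>\lambda\}$ and let $A_k$ be the rank-$k$ truncation of $A$. The estimate has rank at most $k$, and is within $4\lambda$ of $A_k$ in operator norm. Its squared Frobenius error is therefore at most
$$C\sum_j\min\{s_j^2,\lambda^2\}\le C\lambda^{2-p}\|A\|_{S_p}^p,\qquad 0<p<2 .$$
Put $\kappa=(m+T)/(\alpha^2N)$. Theorem 1.5, with $\beta=1-p/2$, gives
$$|\hat t-A|^2\lesssim_p\max\Big\{\|A\|_{S_p}^p(\sigma^2\kappa)^{1-p/2},\ \|A\|_{S_p}^2\,\kappa^{2/p-1}\Big\}.$$
Again $\bar r\lesssim_p r_*$, since $|A|/r_*\lesssim N^{1/p}$. The procedure uses neither $p$ nor $\|A\|_{S_p}$. The first term is the rate of Rohde and Tsybakov [27], which the bound in [17] misses when $p<1$.

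**Example: other losses and priors.** Let $T\subset\mathbb R^d$ be any set, and suppose that some estimator in the sequence model has error at most $\Delta$ on $T$, in any loss, with probability $1-\delta$, at the noise level $\tau$ of Theorem 1.4. Applied to $W$, it has error at most $\Delta$ with probability $1-\delta-\varepsilon$ whenever $t^*\in T$. The same transfer holds for Bayes risks under arbitrary priors and losses with values in $[0,1]$.

Confidence sets transfer too. With $(\tau,W)$ from Theorem 1.5 and any Borel set $B$, the set $W-\tau B$ contains $t^*$ with probability within $\varepsilon$ of $\gamma(B)$.

## 5 Conclusions

1. For subgaussian designs of known law, the model-free problem is at least as informative as the Gaussian sequence model, up to a dimension-free factor in the noise level. This covers all parameter sets and losses, and it preserves computational efficiency whenever the instrument can be sampled efficiently.
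2. A regularizer affects the error bound only through its denoising accuracy, by way of (1.2). Convexity and continuity are not needed.
3. For well-specified problems with $L_q$–$L_2$ equivalence, the property of the design that decides whether the reduction exists is $\alpha(X)$.

The results have limits. The comparison is one-sided: we do not simulate the learning problem from the sequence model. Sampling the instrument generally requires the law of $X$, which least squares does not. The noise level depends polynomially on $1/\varepsilon$. The sharp constant is proved only in the Gaussian linear model.

## 6 Proof of Theorem 1.7

We reuse one design matrix in every iteration, by the conditioning technique of Bolthausen [6] and Bayati and Montanari [4]. The queries are orthogonalized, an idea that also appears in [21]. We show that each input to the denoiser is close to a combination of a few independent Gaussian vectors. Added noise and a net argument then make regularity of the denoiser unnecessary.

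**The procedure.** Set aside $J$ batches of size $n=\lfloor\eta N/(20J)\rfloor$. Let $\Gamma$ and $y$ collect the remaining $N_1\ge(1-\eta/20)N$ observations. If $y=0$, then almost surely $t^*=0$, and we return $0$. Otherwise put $t_0=0$, and for $j=0,\dots,J-1$ do the following.

1. Apply Gram–Schmidt to $y-\Gamma t_0,\dots,y-\Gamma t_j$, obtaining $u_0,\dots,u_j$.
2. On batch $j$, compute the residual vectors of $t_0,\dots,t_j$ and their Gram matrix divided by $n$. Let $\hat c=(\hat c_0,\dots,\hat c_j)$ be the last column of its upper triangular Cholesky factor.
3. With fresh $h_j,h_j'\sim\gamma$ and $a_j^2=\big((1-\eta/4)\tau_j^2-|\hat c|^2/N_1\big)_+$, put
$$w_j=t_j+N_1^{-1/2}\sum_{i\le j}\hat c_i\,\Gamma^\top u_i+a_jh_j+\tfrac12\sqrt\eta\,\tau_jh_j' .$$
4. Let $t_{j+1}$ be $D_{\tau_j}(w_j)$ plus a uniform point in the ball of radius $\eta r_{j+1}/20$.

Return $\hat t=D_{\tau_{J-1}}(w_{J-1})$.

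**Step 1: conditioning.** Let $\tilde\Gamma$ be $\Gamma$ with the column $(\zeta_i)$ appended, and put $e_j=(t^*-t_j,\sigma)\in\mathbb R^{d+1}$. Then $y-\Gamma t_j=\tilde\Gamma e_j$. Because of item 4 and $J\le d$, the vectors $e_0,\dots,e_{J-1}$ are almost surely linearly independent. Let $q_0,q_1,\dots$ be their Gram–Schmidt orthonormalization. Write $e_j=\sum_{i\le j}c_iq_i$, and let $\Pi_i$ be the projection onto $\mathrm{span}(q_0,\dots,q_i)$.

We claim that
$$\tilde\Gamma^\top u_i=\chi_iq_i+(I-\Pi_i)g_i,\tag{6.1}$$
where $\chi_i^2$ is chi-squared with $N_1-i$ degrees of freedom, and $g_i$ is standard Gaussian and independent of everything before round $i$.

To prove this, condition on $\tilde\Gamma q_l$ and $\tilde\Gamma^\top u_l$ for $l<i$, and on all auxiliary randomness used before round $i$. This determines $q_i$. By induction, the block of $\tilde\Gamma$ from $\mathrm{span}(q_l)_{l<i}^\perp$ to $\mathrm{span}(u_l)_{l<i}^\perp$ is still standard Gaussian, and $\tilde\Gamma q_l\in\mathrm{span}(u_0,\dots,u_l)$ for $l<i$.

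The image of $q_i$ under this block is $\chi_iu_i$. It is independent of the action of the block on vectors orthogonal to $q_i$. Hence $\tilde\Gamma^\top u_i$ has component $0$ along $q_l$ for $l<i$, component $\chi_i$ along $q_i$, and a standard Gaussian component in the range of $I-\Pi_i$. Complete the last component to $g_i$ using independent randomness. The remaining block is again standard Gaussian, which closes the induction.

Rewrite (6.1) as
$$\tilde\Gamma^\top u_i=\sqrt{N_1}\,q_i+g_i+\Delta_i,\qquad \Delta_i=(\chi_i-\sqrt{N_1})q_i-\Pi_ig_i .$$
Then $\mathbb E|\Delta_i|^2\le C(i+1)$.

**Step 2: the coefficients.** Let $H$ be the augmented matrix of batch $j$, applied to $q_0,\dots,q_j$. It is an $n\times(j+1)$ standard Gaussian matrix. Let $B_j$ be the upper triangular Cholesky factor of $H^\top H/n$. By uniqueness of the Cholesky factorization, $\hat c=B_jc$.

By Bartlett's decomposition, $nB_{j,ii}^2$ is chi-squared with $n-i$ degrees of freedom, and the entries above the diagonal are $\mathcal N(0,1/n)$. Hence $\mathbb E\|B_j-I\|_F^2\le CJ^2/n$.

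**Step 3: the good events.** Let $\mathsf G_j$ be the $d\times(j+2)$ matrix whose columns are the first $d$ coordinates of $g_0,\dots,g_j$, followed by $h_j$. It is standard Gaussian. Let $\phi_j(x)$ be the probability, over $h\sim\gamma$, that
$$\big|D_{\tau_j}\big(t^*+\tau_j(x+\tfrac12\sqrt\eta\,h)\big)-t^*\big|>r_{j+1}.$$
For each fixed unit vector $v$, the hypothesis gives $\mathbb E\,\phi_j(\sqrt{1-\eta/4}\,\mathsf G_jv)\le e^{-\ell}$.

Fix a $d^{-1/2}$-net $\mathcal V_j$ of the unit sphere of $\mathbb R^{j+2}$, of size at most $(3\sqrt d)^{j+2}$. Let $\mathcal A_j$ be the event on which
$$\|B_j-I\|_F^2\le\frac{CJ^4}{\eta\delta N},\qquad\sum_{i\le j}|\Delta_i|^2\le\frac{CJ^2}\delta,\qquad\|\mathsf G_j\|_F^2\le\frac{CdJ^2}\delta,$$
and
$$\phi_j(\sqrt{1-\eta/4}\,\mathsf G_jv)\le e^{-\ell/2}\qquad\text{for all }v\in\mathcal V_j .$$
By Markov's inequality and the assumption on $\ell$, all the events $\mathcal A_j$ hold with probability at least $1-\delta/2$. The vector $h_j'$ is independent of $\mathcal A_j$ and of everything else entering $w_j$.

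**Step 4: induction.** Suppose that $\mathcal A_j$ holds and that $|t_j-t^*|\le(1+\eta/20)r_j$. The assumption on $N$ gives $\|B_j-I\|\le\eta/20$. Therefore
$$\frac{|\hat c|^2}{N_1}\le\frac{(1+\eta/20)^4}{(1-\eta/20)(1+\eta)}\,\tau_j^2\le(1-\eta/4)\tau_j^2 .$$
It follows that $v=(\hat c/\sqrt{N_1},\,a_j)/(\tau_j\sqrt{1-\eta/4})$ is a unit vector.

The first $d$ coordinates of $\sum c_iq_i$ form the vector $t^*-t_j$. By Step 1,
$$w_j=t^*+\tau_j\Big(\sqrt{1-\eta/4}\,\mathsf G_jv+\tfrac12\sqrt\eta\,h_j'\Big)+\mathrm{err},$$
where $\mathrm{err}$ consists of the first $d$ coordinates of $\sum(\hat c_i-c_i)q_i+N_1^{-1/2}\sum\hat c_i\Delta_i$. Since $|c|=|e_j|\le\sqrt N\,\tau_j$, on $\mathcal A_j$ we have
$$|\mathrm{err}|\le b\,\tau_j,\qquad b=CJ^2/\sqrt{\eta\delta}.$$
Replacing $v$ by its nearest point in $\mathcal V_j$ changes $\mathsf G_jv$ by at most $b$.

A Gaussian change of measure and the Cauchy–Schwarz inequality give
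$$\phi_j(x+e)\le\phi_j(x)^{1/2}\exp(2|e|^2/\eta).$$
Apply this with $|e|\le2b$. The conditional probability that $|D_{\tau_j}(w_j)-t^*|>r_{j+1}$ is at most
$$\exp(-\ell/4+8b^2/\eta)\le\delta/(2J).$$
Outside this event, $|t_{j+1}-t^*|\le(1+\eta/20)r_{j+1}$, and the induction continues. Summing the failure probabilities proves the theorem. ∎
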